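\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\K}{\mathcal K}
\newcommand{\m}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\title{The Critical Scaling of Space-Time Discrete Threshold Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the thresholding scheme with time step $\tau$ on the grid $h\Z^d$. Misiats and Yip proved that in the plane it converges to motion by mean curvature when $h=C\tau^\gamma$ with $\gamma>1$. We prove that, in every dimension $d\ge2$, convergence holds for all bounded initial sets if and only if $h=o(\tau^{3/4})$. In particular, the anisotropy and pinning seen in a single step when $\tau=\mu h$ do not survive in the limit. In the plane we also find the limit in the remaining regimes. If $h/\tau^{3/4}$ has a finite positive limit, the scheme converges to an isotropic nonlinear curvature flow with a pinning threshold. If $h\gg\tau^{3/4}$, the interface does not move.
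\end{abstract}

\section{Introduction and Main Results}

The subject of this paper is the continuum limit of the thresholding scheme of Merriman, Bence and Osher \cite{MBO} when both space and time are discrete. We ask how fine the grid must be, relative to the time step, for the scheme to produce motion by mean curvature, and what it produces when the grid is coarser.

Let $d\ge2$, and let $h>0$ and $\tau>0$ be the space and time steps. Starting from $u_0:h\Z^d\to\{-1,1\}$, the scheme repeats two operations.
\begin{itemize}
\item \textbf{Diffusion step:} compute $Su_k=e^{\tau\Delta_h}u_k$, where
\[
\Delta_hu(x)=h^{-2}\sum_{i=1}^d\big(u(x+he_i)+u(x-he_i)-2u(x)\big).
\]
\item \textbf{Thresholding step:} set $u_{k+1}=\sign(Su_k)$. Where $Su_k=0$, either value $\pm1$ is allowed.
\end{itemize}
All limits are taken along a sequence $(h,\tau)\to(0,0)$. The initial data approximate a nonempty bounded open set $\Omega_0$: for small $h$, we have $u_0=1$ on any given compact subset of $\Omega_0$, and $u_0=-1$ on any given compact subset of $\R^d\setminus\overline{\Omega_0}$.

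In continuous space, convergence was proved by Evans \cite{Evans} and by Barles and Georgelin \cite{BG}. Misiats and Yip \cite{MY} proved it on the planar grid for $h=C\tau^\gamma$, $\gamma>1$. For $\tau=\mu h$ they computed the displacement in one step at a point with rational normal. This displacement depends on the normal, and for an axis direction it vanishes when $\mu$ is small. They were thus led to regard $h\sim\tau$ as critical and $h\gg\tau$ as pinned. Laux and Lelmi \cite{LL} proved convergence on more general graphs. On the grid their method recovers the range $\gamma>1$, and they too describe $h=o(\tau)$ as the sharp rate. The general pinning criterion of \cite{vG} applies on the grid when $\tau\le ch^2$. Pinning can also be avoided by changing the algorithm, with redistancing in place of thresholding \cite{CDM}.

We show that the transition occurs at a different scale. Put
\[
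\e=\sqrt\tau,\qquad N=\frac{\e}{h},\qquad \lambda=\frac{\tau^{3/2}}{h^2}=\e N^2 .
\]
The three cases are as follows.
\begin{description}
\item[\hspace{40pt}Case 1.] $\lambda\to\infty$, i.e.\ $h\ll\tau^{3/4}$ (sub-critical).
\item[\hspace{40pt}Case 2.] $\lambda\to\lambda_0\in(0,\infty)$ (critical).
\item[\hspace{40pt}Case 3.] $\lambda\to0$, i.e.\ $h\gg\tau^{3/4}$ (super-critical).
\end{description}

\subsection{Curvature Dependent Motion and Viscosity Solutions}

Motion with normal velocity $\F(\text{mean curvature})$ has the level set equation
\begin{equation}\label{pde}
U_t=|DU|\,\F(H[U]),\qquad H[U]=\operatorname{div}\frac{DU}{|DU|}.
\end{equation}
We call $\F$ \emph{admissible} if $\F(\kappa)=\kappa$, or if $d=2$ and $\F$ is odd and nondecreasing with $|\F(\kappa)|\le C|\kappa|$. Jumps are allowed, and $\F(\kappa\pm)$ are the one-sided limits. For a symmetric matrix $X$ let $e_+(X)=\max_{|e|\le1}Xe\cdot e$.

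\begin{definition}
A bounded upper semicontinuous function $v$ is a subsolution of \eqref{pde} if there is a constant $C$ such that, for $\varphi\in C^2$, at every local maximum of $v-\varphi$ with $t>0$,
\begin{equation}\label{sub}
\varphi_t\le|D\varphi|\,\F(H[\varphi]+)\ \text{ if }D\varphi\ne0,\qquad
\varphi_t\le Ce_+(D^2\varphi)\ \text{ if }D\varphi=0.
\end{equation}
A function $w$ is a supersolution if $-w$ is a subsolution. A solution is both.
\end{definition}

\begin{prop}\label{wellposed}
Let $\F$ be admissible.
\begin{itemize}
\item[(a)] Let $v$ be a subsolution and $w$ a supersolution on $\R^d\times[0,T)$. If $v\le w$ for $t=0$ and for $x$ outside some ball, then $v\le w$.
\item[(b)] There is a unique continuous solution $U$ which equals $-1$ for $x$ outside some ball and has initial value $U_0=\max\{\dist(\cdot,\Omega_0^c)-\dist(\cdot,\Omega_0),-1\}$.
\end{itemize}
\end{prop}

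For $\F(\kappa)=\kappa$, the function $U$ is the usual level set solution of \cite{CGG}. The adjustment needed for jumps is given in the Appendix. Define
\[
\overline u(x,t)=\limsup_{h\to0,\ (x_h,k\tau)\to(x,t)}u_k(x_h),\qquad
\underline u(x,t)=\liminf_{h\to0,\ (x_h,k\tau)\to(x,t)}u_k(x_h).
\]
We say that the scheme \emph{converges to the flow with law $\F$} if
\[
\underline u=1\ \text{ on }\{U>0\}\qquad\text{and}\qquad\overline u=-1\ \text{ on }\{U<0\}.
\]
This is the notion used in \cite{BG,MY}. It covers all times, including those after singularities.

\subsection{Main Result: Sub-Critical Case}

\begin{thm}[Sub-critical case]\label{T1}
Let $d\ge2$. The scheme converges to motion by mean curvature for every bounded open set $\Omega_0$ if and only if $h=o(\tau^{3/4})$.
\end{thm}

Two remarks compare this with \cite{MY}.
\begin{enumerate}
\item The range $\gamma>1$ becomes $\gamma>3/4$, which is optimal. For $\tau=\mu h$ the limit is isotropic motion by mean curvature, however small $\mu$ is. The same holds for $h^{4/3}\ll\tau\ll h$.
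\item There is no conflict with one-step computations at a fixed rational normal. The theorem shows that they do not determine the limit. Informally, when such a point is held back, its neighbours keep moving, and its curvature grows until it is released.
\end{enumerate}

\subsection{Main Results: Critical and Super-Critical Cases}

\begin{thm}[Critical case]\label{T2}
Let $d=2$. There is a universal admissible function $\V$, given by \eqref{defV} below, with the following property. If $\lambda\to\lambda_0\in(0,\infty)$, then for every bounded open $\Omega_0$ the scheme converges to the flow with law
\[
\F(\kappa)=\lambda_0^{-1}\V(\lambda_0\kappa).
\]
\end{thm}

The limit is therefore isotropic even in the critical case. It interpolates between pinning and motion by curvature.

\begin{thm}\label{T3}
The function $\V$ vanishes in a neighbourhood of $0$, and $\V(\kappa)/\kappa\to1$ as $\kappa\to\infty$.
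\end{thm}

\begin{thm}[Super-critical case]\label{T4}
There is $C_1=C_1(d)$ such that the following holds for all $h,\tau>0$ and all $u_0$. If $u_0$ is constant on the closed ball of radius $C_1\tau^{(d+1)/2}h^{-d}$ about a grid point $x$, then $u_k(x)=u_0(x)$ for every $k$.
\end{thm}

For $d=2$ this radius is $C_1\lambda$, so there is no motion in Case 3, uniformly in time. Hence all planar regimes are accounted for. We do not obtain a closed formula for $\V$, or its continuity. For $d\ge3$ we do not identify the limit in the window $\tau^{3/4}\lesssim h\lesssim\tau^{(d+1)/(2d)}$.

Several ideas in the proofs come from earlier work. The use of relaxed limits follows \cite{BG}. Modifying test functions near exceptional normals is a device from level set equations with discontinuous coefficients, see \cite{GSS}. Morfe \cite{Mo1,Mo2} showed in periodic homogenization that irrational normals suffice to identify a curvature flow. Here the exceptional set depends on $h$, and its geometry produces the exponent $3/4$. Defining an effective law through an obstacle problem is an idea of \cite{CSW}. Parabolic rescaling and shear invariance are used for convex hull peeling in \cite{CS}; see \cite{EHN} for the lattice version of that problem. The energy behind Theorem \ref{T4} is that of \cite{GO,EO}. Freezing at a critical curvature has been observed numerically for majority automata in \cite{BM}.

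Section 2 analyzes one step of the scheme. Section 3 proves convergence in Theorem \ref{T1}, and Section 4 treats the critical case. Section 5 proves Theorem \ref{T4} and the necessity in Theorem \ref{T1}; it does not use Section 4.

\section{Properties of discrete heat kernels}

\subsection{Elementary properties and decay}

By Fourier series, $Su(x)=\sum_{z\in\Z^d}K(z)u(x+hz)$, where
\[
K(z)=\prod_{i=1}^dG_{z_i},\qquad G_m=\frac1{2\pi}\int_{-\pi}^{\pi}e^{im\xi}e^{2N^2(\cos\xi-1)}\,d\xi .
\]
The kernel $K$ is positive and even. It has mass $1$, and $\sum_zK(z)z_i^2=2N^2$.

\begin{lem}\label{kernel}
We have $K(0)\ge c(1+N)^{-d}$, and $K(z)\le CN^{-d}e^{-|z|/N}$ for $N\ge1$. As $N\to\infty$,
\[
\sup_z\big|(4\pi)^{d/2}N^dK(z)-e^{-|z|^2/(4N^2)}\big|\to0 .
\]
\end{lem}

\begin{proof}
We use $2\xi^2/\pi^2\le1-\cos\xi\le\xi^2/2$ on $[-\pi,\pi]$. The first claim is immediate. For the second, shift the contour by $i\sign(m)/N$. This gains the factor $e^{-|m|/N}$ and raises $\operatorname{Re}\cos\xi$ by at most $N^{-2}$. For the third, replace $\xi$ by $\xi/N$ and use dominated convergence.
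\end{proof}

In particular, for $N\ge1$,
\begin{equation}\label{far}
\sum_{|hz|>r}K(z)\le Ce^{-r/(2\e)}.
\end{equation}

\subsection{Lattice sums}

Write points as $(a,b)\in\R^{d-1}\times\R$, and set $g(a)=e^{-|a|^2/4}$. For a continuous function $q$ of polynomial growth and a lattice $\Lambda\subset\R^d$, let
\[
\chi_q(a,b)=\one_{\{b\le q(a)\}}+\one_{\{-b\le q(-a)\}}-1,\qquad
\Phi_\Lambda(q)=\sum_{(a,b)\in\Lambda}g(a)\chi_q(a,b).
\]
The function $\chi_q$ is nondecreasing in $q$, and it vanishes if $|b|>\max\{|q(a)|,|q(-a)|\}$. For even $q$ it equals $\one_{\{|b|\le q(a)\}}-\one_{\{|b|<-q(a)\}}$.

Let $n(\Lambda)=\#(\Lambda\cap[-1,1]^d)$. Taking differences shows that each translate of $[0,1]^d$ contains at most $n(\Lambda)$ lattice points. Averaging over translates gives $n(\Lambda)\ge1/\operatorname{covol}\Lambda$.

A \emph{weight} is a function $\omega$ on $\Lambda$ with $0\le\omega\le C_*e^{-|a|}$ and with $\omega\ge1/C_*$ on $[-1,1]^d$. We fix $C_*=C_*(d)$ so large that $g$ is a weight, and so is $\omega_h$ in the proof of Proposition \ref{step} for small $h$.

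\begin{lem}\label{count}
Let $\omega$ be a weight on any lattice $\Lambda$.
\begin{itemize}
\item[(a)] The sum of $\omega$ over $\{|a|>R,\ |b|\le B(1+|a|^3)\}$ is at most $C(1+B)e^{-R/2}n(\Lambda)$.
\item[(b)] For $\beta>0$ there is $R(\beta)$, depending only on $\beta$ and $d$, with the following property. If $q\le2\beta(1+|a|^3)$ everywhere and $q\le-2$ for $|a|\le R(\beta)$, then $\sum_\Lambda\omega\chi_q\le-n(\Lambda)/(2C_*)$.
\item[(c)] Let $\Lambda_j\to\Lambda$, and let $q_j\to q$ locally uniformly with $|q_j|\le B(1+|a|^3)$. Let $\omega_j$ be weights on $\Lambda_j$ with $\omega_j-g\to0$ uniformly on bounded sets. Then for every $\eta>0$,
\[
\Phi_\Lambda(q-\eta)\le\liminf_j\sum_{\Lambda_j}\omega_j\chi_{q_j}\le\limsup_j\sum_{\Lambda_j}\omega_j\chi_{q_j}\le\Phi_\Lambda(q).
\]
\end{itemize}
\end{lem}

\begin{proof}
For (a), cover the region by unit cubes. For (b), take $R(\beta)\ge\sqrt d$. Then $\chi_q=-1$ on $[-1,1]^d$, and $\chi_q\le0$ for $|a|\le R(\beta)$. By (a), the other terms contribute at most $n(\Lambda)/(2C_*)$ if $R(\beta)$ is large.

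In (c), convergence of lattices means $\Lambda_j=Q_j\Lambda$ with matrices $Q_j\to I$. So $n(\Lambda_j)$ is bounded, and (a) reduces the claim to finitely many $\zeta\in\Lambda$. For each of them, $\chi_{q-\eta}(\zeta)\le\chi_{q_j}(Q_j\zeta)\le\chi_q(\zeta)$ when $j$ is large.
\end{proof}

\subsection{Asymptotics of one step}

Let $(y,s)\in\R^{d-1}\times\R$ be orthonormal coordinates. They need not be aligned with the grid, and in this subsection they may depend on $h$. Given a slope $p\in\R^{d-1}$ and $\theta>0$, define
\begin{equation}\label{Lp}
\Lambda_p=\Big\{\Big(\frac y\e,\frac{s-p\cdot y}{\theta\tau}\Big):(y,s)\in h\Z^d\Big\}.
\end{equation}
Its covolume is $(\theta\e N^d)^{-1}$.

\begin{prop}\label{step}
Let $N\to\infty$ and $p\to0$, and let $\theta$ stay in a compact subset of $(0,\infty)$. Fix $r,B>0$. Suppose that for each $h$ there are a function $u:h\Z^d\to\{\pm1\}$, a grid point $x_h$ and a function $q_h\le B(1+|a|^3)$ such that
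\begin{equation}\label{H}
\begin{gathered}
Su(x_h)\ge0,\quad\text{and}\\
s\le p\cdot y+\theta\tau q_h(y/\e)\quad\text{whenever }u(x_h+(y,s))=1,\ |(y,s)|\le r.
\end{gathered}
\end{equation}
\begin{itemize}
\item[(i)] For fixed $v>0$, it is impossible that $q_h\le-v$ on $\{|a|\le R(B/v)\}$ for all $h$.
\item[(ii)] If $q_h(a)=\frac12Aa\cdot a-v$ with fixed $A$ and $v$, and the length of the shortest nonzero vector of the dual lattice $\Lambda_p^*$ tends to infinity, then $v\le\tr A$.
\item[(iii)] If $\Lambda_p\to\Lambda$, $|q_h|\le B(1+|a|^3)$ and $q_h\to q$ locally uniformly, then $\Phi_\Lambda(q)\ge0$.
\end{itemize}
\end{prop}

\begin{proof}
If $(a,b)\in\Lambda_p$ corresponds to $hz$, put $\omega_h(a,b)=(4\pi)^{d/2}N^dK(z)$. We have $z/N=(a,\,p\cdot a+\theta\e b)$. So Lemma \ref{kernel} shows that $\omega_h$ is a weight for small $h$, and that $\omega_h-g\to0$ uniformly on bounded sets. By \eqref{H}, \eqref{far} and the evenness of $K$,
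\[
0\le\sum_zK(z)\big(2\cdot\one_{\{b\le q_h(a)\}}-1\big)+Ce^{-r/(2\e)}=\sum_zK(z)\chi_{q_h}(a,b)+Ce^{-r/(2\e)}.
\]
Since $n(\Lambda_p)\ge\theta\e N^d$, it follows that
\begin{equation}\label{star}
\liminf\frac1{n(\Lambda_p)}\sum_{\Lambda_p}\omega_h\chi_{q_h}\ge0 .
\end{equation}
For (i), replace $\theta$ by $\theta v/2$ and $q_h$ by $2q_h/v$. Then \eqref{star} contradicts Lemma \ref{count}(b). Part (iii) follows from Lemma \ref{count}(c).

For (ii), let $f\in C_c^\infty(\R^d)$. The nonzero dual points are eventually $1$-separated and leave every compact set. Hence Poisson summation gives
\[
\operatorname{covol}(\Lambda_p)\sum_{\Lambda_p}f=\sum_{\Lambda_p^*}\hat f\longrightarrow\int f .
\]
The convergence extends to compactly supported Riemann integrable $f$. Lemma \ref{count}(a) controls the tails, so \eqref{star} yields
\[
0\le\int g(a)\big(\tfrac12Aa\cdot a-v\big)\,da=(\tr A-v)\int g .\qedhere
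\]
\end{proof}

Part (i) needs no assumption on the direction. It gives a bound on the speed.

\begin{lem}\label{ball}
Let $N\to\infty$ and fix $r>0$. There is $C_0=C_0(d)$ such that the following holds for small $h$. If $u_j$ is constant on a closed ball $B(x_0,r)$, then $u_k$ has the same value on $B(x_0,r/2)$ for $0\le(k-j)\tau\le r^2/C_0$.
\end{lem}

\begin{proof}
By symmetry let the value be $-1$. Put $v=4R(1)^2/r$. We claim that if $u_k=-1$ on $B(x_0,\varrho)$ with $r/2\le\varrho\le r$, then $Su_k<0$ on $B(x_0,\varrho-2v\tau)$. Iteration then gives the lemma with $C_0=16R(1)^2$.

Let $x\in B(x_0,\varrho-2v\tau)$, and direct the $s$-axis from $x$ towards $x_0$. The ball of radius $r/4$ centred at $x+(0,r/4-2v\tau)$ lies in $B(x_0,\varrho)$. So if $Su_k(x)\ge0$, then \eqref{H} holds with radius $r/8$, $p=0$, $\theta=1$ and $q_h=4|a|^2/r-2v$. This function is at most $v(1+|a|^3)$, and at most $-v$ for $|a|\le R(1)$. By Proposition \ref{step}(i), this cannot happen along any subsequence.
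\end{proof}

\section{Proof of Theorem \ref{T1}: Convergence in the Sub-Critical Case}

\noindent\textbf{Step I. Reduction to paraboloids.} This step assumes only $N\to\infty$, and it is used again in Section 4.

Let $E$ be either of the closed sets $\{\overline u=1\}$ and $\{\underline u=-1\}$. Let $A$ be a symmetric matrix of order $d-1$ and let $W\in\R$. We call $(A,W)$ a \emph{contact pair} if there are a point of $E$ with positive time, orthonormal coordinates $(y,s)$ and a time variable $t$ centred at that point, and a constant $C$, such that
\begin{equation}\label{contact}
s-\tfrac12Ay\cdot y-Wt-Ct^2\quad\text{has a strict local maximum on $E$ at the origin.}
\end{equation}
Since $-u_k$ also obeys the scheme, local arguments need only be given for $E=\{\overline u=1\}$.

\begin{lem}\label{reduce}
Let $\F$ be admissible. If $W\le\F((\tr A)+)$ for all contact pairs with $A$ invertible, then the scheme converges to the flow with law $\F$.
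\end{lem}

\begin{proof}
Let $\overline u-\varphi$ have a local maximum at $(x_0,t_0)$, $t_0>0$. If this point is not in $E$, then $\varphi$ has a local minimum there and \eqref{sub} holds. Otherwise $E\subset\{\varphi\ge\varphi(x_0,t_0)\}$ locally.

Suppose $D\varphi\ne0$, and direct the $s$-axis along $-D\varphi$. Locally $E\subset\{s\le f(y,t)\}$, where $f\in C^2$ and, at the origin,
\[
f=0,\qquad D_yf=0,\qquad f_t=\varphi_t/|D\varphi|,\qquad\Delta_yf=H[\varphi].
\]
Every $(A,f_t)$ with $A>D_y^2f$ is a contact pair. Letting $A$ decrease to $D^2_yf$ through invertible matrices gives \eqref{sub}.

Suppose $D\varphi=0$ and $\varphi_t>C_0e_+(D^2\varphi)$. By Taylor's formula, for small $\delta>0$ the closed ball $B(x_0,\sqrt{2C_0\delta})$ misses $E$ at time $t_0-\delta$. By compactness, $u_j=-1$ on this ball for $j=\lfloor(t_0-\delta)/\tau\rfloor$ and small $h$. Lemma \ref{ball} gives $\overline u(x_0,t_0)=-1$, a contradiction.

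Thus $\overline u$ is a subsolution, and likewise $\underline u$ is a supersolution. Lemma \ref{ball} also shows that $\underline u(\cdot,0)=1$ in $\Omega_0$, and that $\overline u(x,t)=-1$ if $\dist(x,\Omega_0)^2>C_0t$. Proposition \ref{wellposed}(a) now gives
\[
\tfrac12(\overline u-1)\le U\le\tfrac12(\underline u+1)\max U_0,
\]
which is the assertion.
\end{proof}

\begin{lem}\label{touch}
Let $(A,W)$ be a contact pair and let $W'<W$. Let $\psi_h$ be continuous functions on a fixed neighbourhood of $0\in\R^{d-1}$. Assume that $\psi_h(y)\ge\frac12Ay\cdot y-o(1)$ uniformly, and that $\psi_h(y_h)\to0$ whenever $y_h\to0$. Then there is $r>0$ and, along a subsequence, there are grid points $x_h=(y_h,s_h)\to0$ and $\{\pm1\}$-valued grid functions $u$ such that $Su(x_h)\ge0$ and
\[
s\le\psi_h(y_h+y)-\psi_h(y_h)-W'\tau\quad\text{whenever }u(x_h+(y,s))=1,\ |(y,s)|\le r .
\]
\end{lem}

\begin{proof}
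Along a subsequence, the origin is a limit of space-time grid points at which the scheme takes the value $1$. Maximize $s-\psi_h(y)-Wt-Ct^2$ over all points with value $1$ in a small compact neighbourhood of the origin. The maximum is at least $-o(1)$. By \eqref{contact}, the maximizers $(x_h,t_h)$ tend to the origin. Let $u$ be the state at time $t_h-\tau$. Then $Su(x_h)\ge0$, and maximality gives the inequality with $W+o(1)$ in place of $W'$.
\end{proof}

\noindent\textbf{Step II. Resonant slopes are well separated.} For the rest of this section $\lambda\to\infty$, so that $N\to\infty$. Fix the coordinates, and put $\theta=1$ and $M=\lambda^{1/8}$. Write $m\in\Z^d$ as $(m',m_d)$ in these coordinates; the components need not be integers. Let $\mathcal R$ be the finite set of primitive $m\in\Z^d$ with $|m|\le3m_d$ and $|m|\le3Mh/\tau$. For $m\in\mathcal R$ set
\[
p_m=-\frac{m'}{m_d},\qquad r_m=\frac{M^2}{N|m|}.
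\]
Call $p$ \emph{resonant} if $|p-p_m|\le r_m$ for some $m\in\mathcal R$.

\begin{lem}\label{resonant}
For small $h$, if $|p|\le1$ and $p$ is not resonant, then all nonzero vectors of $\Lambda_p^*$ are longer than $M$. Moreover, uniformly in $m\in\mathcal R$ and $l\in\mathcal R\setminus\{m\}$,
\begin{equation}\label{sep}
r_m\to0,\qquad \frac{r_m}\e\to\infty,\qquad\frac{r_m}{|p_m-p_l|}\to0 .
\end{equation}
\end{lem}

\begin{proof}
The dual vectors are $(N(m'+m_dp),\,\tau m_d/h)$ with $m\in\Z^d$. Suppose a nonzero one has length at most $M$. We may take $m$ primitive and $m_d\ge0$. Then $|m'+m_dp|\le M/N\le1/3$. Hence $|m|\le2m_d+|m|/3$, so $|m|\le3m_d\le3Mh/\tau$. Thus $m\in\mathcal R$, and $|p-p_m|\le3M/(N|m|)\le r_m$.

Next, $M\e/3\le r_m\le M^2/N=\e^{1/2}\lambda^{-1/4}$. Finally, distinct $m,l\in\mathcal R$ are nonparallel integer vectors, so
\[
1\le|m\wedge l|=l_d\,|m\wedge(p_m-p_l,0)|\le|m|\,|l|\,|p_m-p_l| .
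\]
Therefore $r_m/|p_m-p_l|\le M^2|l|/N\le3M^3/\lambda\to0$.
\end{proof}

\noindent\textbf{Step III. Correctors.} If the paraboloid has a concave direction, a small crease makes its slope jump over a resonant ball. If it is convex, we flatten it where its slope is resonant.

\begin{lem}\label{corr}
Let $A$ be symmetric and invertible, and let $\eta>0$.
\begin{itemize}
\item[(a)] If $A$ has a negative eigenvalue, there are $w_\pm\in C_c^\infty(\R^{d-1})$ with $D^2w_\pm\le\eta I$ and the following property. At every $\xi$, one of the two signs satisfies both $w_\pm(\xi)=\min\{w_+(\xi),w_-(\xi)\}$ and $|A\xi+Dw_\pm(\xi)|>1$.
\item[(b)] If $A>0$ and $0<\sigma<1$, there is $w\in C_c^\infty(\R^{d-1})$ with $D^2w\le\eta I$ such that $|A\xi+Dw(\xi)|\le1$ implies $A+D^2w=\sigma A$ on $B(\xi,1)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $Ae=-\beta e$ with $|e|=1$ and $\beta>0$. Take $\zeta\in C_c^\infty$ with $\zeta\ge0$ and $\zeta=1$ on the unit ball. Put $w_\pm(\xi)=\mp2(e\cdot\xi)\zeta(\xi/L)$. Then $|Dw_\pm|\le C$ and $|D^2w_\pm|\le C/L$. Choose the sign so that $\pm e\cdot\xi\ge0$; this sign attains the minimum. For $|\xi|\le L$ we have $|e\cdot(A\xi+Dw_\pm)|=\beta|e\cdot\xi|+2$. For $|\xi|\ge L$ we have $|A\xi+Dw_\pm|\ge L/\|A^{-1}\|-C$. Take $L$ large.

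(b) Let $\zeta:\R\to[0,1]$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put
\[
w(\xi)=-\tfrac12(1-\sigma)\,\zeta\big(L^{-1}\log|\xi|\big)\,A\xi\cdot\xi .
\]
Then $D^2w=-(1-\sigma)\zeta A+O(1/L)$, and $A+D^2w=\sigma A$ for $|\xi|\le e^L$. Since $\zeta'\le0$, we have $\xi\cdot(A\xi+Dw)\ge\sigma A\xi\cdot\xi$. So $|A\xi+Dw|\le1$ forces $|\xi|\le\|A^{-1}\|/\sigma$. Again take $L$ large.
\end{proof}

\noindent\textbf{Step IV. Conclusion.} Let $(A,W)$ be a contact pair with $A$ invertible, and suppose $W>\tr A$. Choose $\eta\in(0,1)$ and $W'$ with $\tr(A+\eta I)<W'<W$.

If $A$ has a negative eigenvalue, take $w_\pm$ from Lemma \ref{corr}(a). If $A>0$, then $W'>0$. In that case put $B=\|A\|+1$ and $R=R(2B/W')$, choose $\sigma\in(0,1)$ with $\sigma\|A\|R^2\le W'$, and take $w_+=w_-=w$ from Lemma \ref{corr}(b). Define
\[
\psi_h^\pm(y)=\tfrac12Ay\cdot y+\sum_{m\in\mathcal R}r_m^2\,w_\pm\Big(\frac{y-A^{-1}p_m}{r_m}\Big),\qquad\psi_h=\min\{\psi_h^+,\psi_h^-\}.
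\]
The $m$-th term is supported in a ball $B_m=B(A^{-1}p_m,Cr_m)$. By \eqref{sep}, these balls are disjoint for small $h$. Hence $D^2\psi_h^\pm\le A+\eta I$, and the sums tend to $0$ in $C^1$.

Apply Lemma \ref{touch}. If $y_h\in B_m$, choose the sign given by Lemma \ref{corr}(a) at $(y_h-A^{-1}p_m)/r_m$. If $y_h$ lies in no $B_m$, or if $A>0$, choose either sign. Then $\psi_h\le\psi_h^\pm$, with equality at $y_h$. Put $p=D\psi_h^\pm(y_h)$, so that $p\to0$. Condition \eqref{H} holds with
\[
q_h(a)=\frac{\psi_h^\pm(y_h+\e a)-\psi_h^\pm(y_h)-\e p\cdot a}{\tau}-W',
\]
and therefore also with the larger function $\frac12(A+\eta I)a\cdot a-W'$.

If $p$ is not resonant along a subsequence, Lemma \ref{resonant} and Proposition \ref{step}(ii) give $W'\le\tr(A+\eta I)$, which is false.

So for small $h$ we have $|p-p_m|\le r_m$ for some $m$. The point $y_h$ lies in no $B_l$ with $l\ne m$, since $|p-p_l|\le Cr_l$ would contradict \eqref{sep}. With $\xi=(y_h-A^{-1}p_m)/r_m$ we obtain
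\[
|A\xi+Dw_\pm(\xi)|=|p-p_m|/r_m\le1 .
\]
If $A$ has a negative eigenvalue, this contradicts Lemma \ref{corr}(a). If $A>0$, it shows that $D^2\psi_h=\sigma A$ on $B(y_h,r_m)$. As $r_m/\e\to\infty$, we get $q_h\le-W'/2$ for $|a|\le R$. Also $q_h\le B(1+|a|^3)$ everywhere. This contradicts Proposition \ref{step}(i).

Hence $W\le\tr A$, and Lemma \ref{reduce} gives convergence to motion by mean curvature.\qed

\section{Motion in the critical case: $\tau^{3/2}\sim\lambda_0h^2$}

In this section $d=2$ and $\lambda\to\lambda_0\in(0,\infty)$, so again $N\to\infty$. We take $\theta=1/\lambda$ in \eqref{Lp}. Then $\Lambda_p$ belongs to the space $\X=SL_2(\R)/SL_2(\Z)$ of lattices of covolume one. Let $\m$ be the invariant probability measure on $\X$, and fix a metric inducing its topology. Let $T_P(a,b)=(a,b-Pa)$. The definitions and the symmetry $\Lambda=-\Lambda$ give
\begin{gather}
\Lambda_{p+P/N^2}=T_P\Lambda_p,\qquad\Phi_\Lambda\big(q(a)+Pa\big)=\Phi_{T_P\Lambda}(q),\label{shear}\\
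\Phi_\Lambda(q_1)-\Phi_\Lambda(q_2)=2\sum_\Lambda g(a)\big(\one_{\{b\le q_1(a)\}}-\one_{\{b\le q_2(a)\}}\big).\label{diff}
\end{gather}

The plan is as follows. For each lattice we construct a profile which turns from slope $0$ to slope $L$ while moving with speed $V$. Its mean width per unit of slope plays the role of a radius of curvature. Chaining these profiles in two different ways gives matching bounds on the velocity.

\subsection{The cell problem and the function $\V$}

For a Lipschitz function $f:\R\to\R$, define the median
\[
\M_\Lambda f(x)=\sup\{c:\Phi_\Lambda(f(x+\cdot)-c)\ge0\}.
\]
It is finite by monotone convergence as $c\to\pm\infty$. The operator $\M_\Lambda$ is monotone, and it commutes with translations and with adding constants. Hence it preserves the class $\mathcal L$ of Lipschitz functions with $0\le f'\le L$. Put $c_0=R(1)^{-2}$.

\begin{lem}\label{block}
For $\Lambda\in\X$ and $L,V>0$ there are $f\in\mathcal L$ and $\ell=\ell_{L,V}(\Lambda)\in[0,L/(c_0V)]$ such that:
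\begin{itemize}
\item[(a)] $f=0$ on $(-\infty,0]$ and $f'=L$ on $(\ell,\infty)$;
\item[(b)] $\M_\Lambda f\le f+V$ on $\R$, with equality on $[0,\ell]$ if $\ell>0$;
\item[(c)] $\ell_{L,V}(\Lambda)$ is nonincreasing in $V$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mathcal S$ be the set of $f\in\mathcal L$ with $f\ge Lx^+$ and $\M_\Lambda f\le f+V$. Let $f_0\in C^{1,1}$ satisfy $f_0''=c_0V$ for $|x|<L/(2c_0V)$ and equal $Lx^+$ elsewhere. By \eqref{shear},
\[
\Phi_\Lambda\big(f_0(x+\cdot)-f_0(x)-V\big)\le\Phi_{T_{f_0'(x)}\Lambda}\big(\tfrac12c_0Va^2-V\big)<0 .
\]
The last inequality is Lemma \ref{count}(b) with $\beta=1$, after multiplying $b$ by $2/V$. So $f_0\in\mathcal S$.

Let $f=\inf\mathcal S$. By monotonicity, $f\in\mathcal S$. The function $f_1=\max\{Lx^+,\M_\Lambda f-V\}$ lies in $\mathcal L$ and satisfies $f_1\le f$. Thus $\M_\Lambda f_1\le\M_\Lambda f\le f_1+V$. So $f_1\in\mathcal S$, and $f_1=f$.

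Since $f\in\mathcal L$ and $Lx^+\le f\le f_0$, we have $\{f=0\}=(-\infty,x_-]$ and $\{f=Lx\}=[x_+,\infty)$, where $0\le\pm x_\pm\le L/(2c_0V)$. On $(x_-,x_+)$ we have $f>Lx^+$, hence $\M_\Lambda f=f+V$. Put $\ell=x_+-x_-$ and translate $x_-$ to $0$. This proves (a) and, by continuity, (b). Increasing $V$ enlarges $\mathcal S$ and lowers its infimum, which proves (c).
\end{proof}

We call the function just constructed the \emph{block} of $\Lambda$. Let $\ell^*_{L,V}$ be the upper semicontinuous envelope of $\ell_{L,V}$ on $\X$. For $V>0$ and $\kappa\ge0$ define
\begin{equation}\label{defV}
\rho(V)=\limsup_{L\to\infty}\frac1L\int_\X\ell_{L,V}^*\,d\m,\qquad
\V(\kappa)=\sup\big(\{0\}\cup\{V>0:\kappa\rho(V)>1\}\big).
\end{equation}
Extend $\V$ as an odd function. It is nondecreasing, and $\rho(V)\le1/(c_0V)$ gives $|\V(\kappa)|\le|\kappa|/c_0$. So $\V$ is admissible.

We will need limits of blocks with $L$ and $V$ fixed. Suppose lattices $\Lambda^j\to\Lambda$ have blocks $f_j\to f$ locally uniformly, with widths $\ell_j$, and suppose $x_j\to x$. Put
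\begin{equation}\label{defq}
q(a)=f(x+a)-f(x)-V .
\end{equation}
Then for every $\eta>0$,
\begin{align}
\Phi_\Lambda(q-\eta)&\le0,\label{slow}\\
\Phi_\Lambda(q+\eta)&\ge0\quad\text{if $\ell_j>0$ and $x_j\in[0,\ell_j]$ for all $j$.}\label{fast}
\end{align}
Indeed, let $q_j=f_j(x_j+\cdot)-f_j(x_j)-V$. Lemma \ref{block}(b) gives $\Phi_{\Lambda^j}(q_j-\eta/2)<0$, and in the second case $\Phi_{\Lambda^j}(q_j+\eta)\ge0$. Now apply Lemma \ref{count}(c).

\subsection{Equidistribution of the lattices}

We use two classical facts.
\begin{itemize}
\item (\cite[Prop.~2.2.1]{KM}) For $\Lambda^0\in\X$, a bounded interval $J$ and $\phi\in C_c(\X)$, the average over $p\in J$ of $\phi(\operatorname{diag}(N^{-1},N)T_p\Lambda^0)$ tends to $\int\phi\,d\m$ as $N\to\infty$.
\item (\cite{Moore}) For $L\ne0$, the map $T_L$ is ergodic on $(\X,\m)$.
\end{itemize}
Fix the coordinates $(y,s)$, and let $\Lambda^0$ be $\Z^2$ written in them. Then $\Lambda_p=\operatorname{diag}(N^{-1},N)T_p\Lambda^0$. Fix $L,V>0$ and write $\ell=\ell_{L,V}$. For $i\in\Z$ put
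\[
p_i=iL/N^2,\qquad\Gamma_i=\Lambda_{p_i}.
\]
Let $\langle\cdot\rangle_J$ denote the average over the indices $i$ with $p_i\in J$.

\begin{lem}\label{equi}
For every bounded interval $J$ of positive length, $\langle\delta_{\Gamma_i}\rangle_J\to\m$ weakly. Moreover, there are lattices $\Gamma_i^\pm$ with $\sup_i\dist(\Gamma_i^\pm,\Gamma_i)\to0$ such that, for every such $J$,
\[
\limsup\,\langle\ell(\Gamma_i^-)\rangle_J\le\int\ell^*\,d\m\le\liminf\,\langle\ell(\Gamma_i^+)\rangle_J .
\]
\end{lem}

\begin{proof}
Let $\nu$ be a vague limit point of $\langle\delta_{\Gamma_i}\rangle_J$. By \eqref{shear} and the first fact, $\nu$ is $T_L$-invariant and
\[
\frac1L\int_0^L(T_P)_*\nu\,dP=\m .
\]
In particular $\nu$ is a probability measure. Let $Y$ be the set of lattices whose forward $T_L$-orbit equidistributes for $\m$. By ergodicity $\m(Y)=1$. The set $Y$ is invariant under every $T_P$, so $\nu(Y)=1$. Integrating ergodic averages against the invariant measure $\nu$ gives $\nu=\m$.

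For $\alpha>0$, the infimum of $\ell$ over the open $\alpha$-ball about $\Lambda$ is a bounded upper semicontinuous function of $\Lambda$, and is at most $\ell^*$. The supremum is bounded, lower semicontinuous, and at least $\ell^*$. Choose $\Gamma_i^-$ and $\Gamma_i^+$ in the $\alpha$-ball about $\Gamma_i$ attaining these values within $\alpha$. The portmanteau theorem gives the inequalities up to an error $\alpha$. Let $\alpha\to0$ so slowly that they hold for all $J$ with rational endpoints. Since $\ell$ is bounded, they then hold for all $J$.
\end{proof}

Given $\eta,D_0>0$, let $\K$ be the set of $\Lambda\in\X$ which meet every translate of $(0,D_0)\times(0,\eta)$. This set is open. Its lattices have bounded covering radius, so it is relatively compact by Mahler's criterion. A lattice with no nonzero horizontal vector belongs to $\K$ for large $D_0$, because horizontal lines are then dense in $\R^2/\Lambda$. Such lattices have full measure. So, given $\eta$ and $\delta>0$, we can fix $D_0=D_0(\eta,\delta)$ with $\m(\K)>1-\delta/2$.

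Call $i$ \emph{good} if $\Gamma_i\in\K$ and $T_L\Gamma_i\in\K$, and \emph{bad} otherwise. By Lemma \ref{equi}, the upper limit of the proportion of bad indices in each $J$ is at most $\delta$. If $\Lambda$ is a limit of lattices $\Gamma_i$ with good indices, then
\begin{equation}\label{good}
\begin{gathered}
\text{$\Lambda$ and $T_L\Lambda$ meet every translate of }[0,D_0]\times[0,\eta],\\
n(\Lambda)+n(T_L\Lambda)\le C(\eta,\delta).
\end{gathered}
\end{equation}
Neither $D_0$ nor $C(\eta,\delta)$ depends on $L$.

\subsection{The upper bound on the speed}

\begin{prop}\label{upper}
If $(A,W)$ is a contact pair and $\kappa=\lambda_0A>0$, then $\lambda_0W\le\V(\kappa+)$.
\end{prop}

\begin{proof}
Suppose not. Choose $V>\V(\kappa+)$, $\eta>0$ and $W'<W$ with $\lambda_0W'>V+3\eta$. For some $\kappa'>\kappa$ we have $V>\V(\kappa')$, so $\kappa'\rho(V)\le1$. Hence we can fix $\rho'$ with $\rho(V)<\rho'<1/\kappa$.

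Put $R=R(20/V)$ and $\sigma=\min\{1,V/R^2\}$. Choose $\delta>0$ with $\rho(V)+\delta/\sigma<\rho'$, and then $D_0=D_0(\eta,\delta)$. Finally take $L$ so large that
\[
\sqrt L\ge\max\{1,2R,4D_0\},\qquad\sqrt L+\int\ell^*\,d\m+\frac{\delta L}\sigma\le\rho'L,
\]
and that the right side of \eqref{tail} below is negative.

\emph{The barrier.} We build a continuous function $F$ with $F(0)=0$ from consecutive cells indexed by $i\in\Z$, with cell $0$ starting at $0$. Cell $i$ begins with a flat part of length $\sqrt L$, on which $F'=iL$. This is followed by a \emph{core}.
\begin{itemize}
\item If $i$ is good, let $f_i$ be the block of $\Gamma_i^-$. The core has length $\ell(\Gamma_i^-)$, and $F'=iL+f_i'(x)$ at distance $x$ from its left end.
\item If $i$ is bad, the core has length $L/\sigma$, and $F'=iL+\sigma x$ there.
\end{itemize}
Put $\psi_h(y)=\theta\tau F(y/\e)$. On cell $i$ we have $\psi_h'=F'/N^2\in[p_i,p_{i+1}]$.

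By Lemma \ref{equi}, the mean length of the cells with $p_i\in J$ is at most $\rho'L+o(1)$. So, for fixed $p$, the cells with $p_i$ between $0$ and $p$ occupy a $y$-interval of length at most $\lambda_0\rho'|p|+o(1)$. Since $\lambda_0\rho'<1/A$, it follows that $\psi_h'(y)\sign y\ge A|y|-o(1)$ locally uniformly. Every cell has length at least $\sqrt L$, so the cell containing $y/\e$ has $|p_i|\le C|y|+o(1)$. Thus Lemma \ref{touch} applies.

Let $\xi_h=y_h/\e$. For any slopes $p\to0$, condition \eqref{H} holds with
\[
q_h(a)=F(\xi_h+a)-F(\xi_h)-N^2pa-V-3\eta .
\]
On an interval of length $|a|$, the slope $F'$ varies by at most $L(2+|a|/\sqrt L)$. This is at most $10a^2$ when $|a|\ge\sqrt L/2$. Along a subsequence, one of two cases occurs.

\emph{Case I: $\xi_h$ is at distance at least $\sqrt L/2$ from all good cores.} Within that distance of $\xi_h$, the function $F$ is $C^{1,1}$ with $F''\le\sigma$. Take $p=F'(\xi_h)/N^2$. Then $q_h\le10(1+|a|^3)$ everywhere, and $q_h\le\sigma a^2/2-V\le-V/2$ for $|a|\le R$. This contradicts Proposition \ref{step}(i).

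\emph{Case II: $\xi_h$ is within $\sqrt L/2$ of the core of a good index $i$.} Take $p=p_i$, which tends to $0$. Move the origin to the left end of this core. Subtract from $F$ the affine function which agrees with it on the preceding flat part. Along a subsequence, the resulting functions converge locally uniformly to some $\tilde f$, and
\[
\Gamma_i,\Gamma_i^-\to\Lambda,\qquad f_i\to f,\qquad\ell(\Gamma_i^-)\to\bar\ell,\qquad\xi_h\to x\in[-\sqrt L/2,\ \bar\ell+\sqrt L/2].
\]
We have $\tilde f=f$ on $[-\sqrt L,\bar\ell+\sqrt L]$. At distance $t$ from this interval, $|\tilde f-f|\le L(1+t)^2$. Define $q$ by \eqref{defq}, and define $\tilde q$ in the same way from $\tilde f$. Proposition \ref{step}(iii) and \eqref{slow} give
\begin{equation}\label{pos}
\Phi_\Lambda(\tilde q-3\eta)-\Phi_\Lambda(q-\eta)\ge0 .
\end{equation}

We estimate this difference using \eqref{diff}. Let $a_+=\bar\ell+\sqrt L-x$ and $a_-=x+\sqrt L$. Both are at least $\sqrt L/2$. Positive terms occur only for $a>a_+$ or $a<-a_-$.

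Consider the right side. For $a\ge a_+-\sqrt L$ the function $q$ has slope $L$, so $T_L$ makes its graph horizontal there. After this shear, the positive terms with $a_++j\le a\le a_++j+1$ lie in a box of size $1\times L(j+2)^2$. Their weights are at most $g(a_+)e^{-j^2/4}$. By \eqref{good}, their total over $j\ge0$ is at most $C(\eta,\delta)Lg(a_+)$.

On the other hand, \eqref{good} provides a point $(a,b)\in\Lambda$ with
\[
a_+-\sqrt L/2\le a\le a_+-\sqrt L/4,\qquad q(a)-2\eta\le b\le q(a)-\eta .
\]
There $\tilde q=q$, so this point contributes $-g(a)\le-e^{L/64}g(a_+)$.

The left side is treated in the same way without the shear, and it provides a different point. Hence
\begin{equation}\label{tail}
\Phi_\Lambda(\tilde q-3\eta)-\Phi_\Lambda(q-\eta)\le2\big(C(\eta,\delta)L-e^{L/64}\big)\big(g(a_+)+g(a_-)\big).
\end{equation}
By the choice of $L$, this contradicts \eqref{pos}.
\end{proof}

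\subsection{The matching lower bound, and proof of Theorem \ref{T2}}

\begin{prop}\label{lower}
If $(A,W)$ is a contact pair and $\kappa=-\lambda_0A>0$, then $-\lambda_0W\ge\V(\kappa)$.
\end{prop}

\begin{proof}
Every $(A',W)$ with $A'>0$ is also a contact pair. Letting $A'\downarrow0$ in Proposition \ref{upper} gives $W\le0$.

Suppose $-\lambda_0W<\V(\kappa)$. By \eqref{defV} there is $V>-\lambda_0W$ with $\kappa\rho(V)>1$. Choose $\eta>0$ and $W'<W$ with $\lambda_0W'>-V+3\eta$. Choose $\rho'$ with $1/\kappa<\rho'<\rho(V)$. Then choose $\delta>0$ and $L$ so that
\[
\int\ell^*\,d\m-\frac{\delta L}{c_0V}\ge\rho'L .
\]

Build $F$ as before, with two changes. We use the blocks $f_i$ of $\Gamma_i^+$, and we omit all flat parts and all bad cores. Count bad cells as having length zero. By Lemma \ref{equi}, the mean length of the cells with $p_i\in J$ is at least $\rho'L-o(1)$. Put
\[
\psi_h(y)=-\theta\tau F(-y/\e).
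\]
The cells with $p_i$ between $0$ and $p$ occupy a $y$-interval of length at least $\lambda_0\rho'|p|-o(1)$. So $\psi_h$ is defined on a fixed neighbourhood of $0$. Since $\lambda_0\rho'>1/|A|$, a cell containing $-y/\e$ has $|p_i|\le|A||y|+o(1)$. Hence $|\psi_h(y)|\le\frac12|A|y^2+o(1)$, and Lemma \ref{touch} applies.

The point $\xi_h=-y_h/\e$ lies in a closed good core of positive length, with index $i$ and $p_i\to0$. Let $\hat x_h$ be its distance from the left end of that core. To the left of the core $F'\le iL$, and to the right $F'\ge(i+1)L$. By Lemma \ref{block}(a), therefore,
\[
F(\xi_h+a)-F(\xi_h)\ge iLa+f_i(\hat x_h+a)-f_i(\hat x_h)
\]
wherever $F$ is defined. So \eqref{H} holds with $p=p_i$ and
\[
q_h(a)=-\big(f_i(\hat x_h-a)-f_i(\hat x_h)-V\big)-3\eta .
\]
Along a subsequence, $\Gamma_i,\Gamma_i^+\to\Lambda$, $f_i\to f$ and $\hat x_h\to x$. Define $q$ by \eqref{defq}. Proposition \ref{step}(iii) and \eqref{fast} give
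\[
0\le\Phi_\Lambda\big(-q(-\,\cdot)-3\eta\big)+\Phi_\Lambda(q+\eta)=-2\sum_\Lambda g(a)\one_{\{q(a)+\eta<b<q(a)+3\eta\}} .
\]
But $q$ is constant on a left half-line, so by \eqref{good} the last sum has a nonzero term. This is a contradiction.
\end{proof}

Propositions \ref{upper} and \ref{lower} verify the hypothesis of Lemma \ref{reduce} for $\F(\kappa)=\lambda_0^{-1}\V(\lambda_0\kappa)$. This proves Theorem \ref{T2}.\qed

\subsection{Proof of Theorem \ref{T3}: the limiting cases}

Let $\Omega_0$ be the disc of radius $r_0$ about $0$. Let $c,t>0$ with $ct<r_0$, and let $\F$ be admissible. Compare $U$ with two-valued functions which jump across circles shrinking at speed $c$. Proposition \ref{wellposed}(a) gives the following.
\begin{itemize}
\item If $\F(1/r)\ge c$ for $r$ in a neighbourhood of $[r_0-ct,r_0]$, then $U(x,t)<0$ for $|x|>r_0-ct$.
\item If $\F(1/r)\le c$ for such $r$, then $U(x,t)>0$ for $|x|<r_0-ct$.
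\end{itemize}

Take $\lambda=1$ and $r_0=4C_1$. By Theorem \ref{T4}, for small $h$ we have $u_k=1$ on $\{|x|\le2C_1\}$ for all $k$. If $c=\V(1/(2r_0))$ were positive, then $U(x,3C_1/c)<0$ for $|x|>C_1$. This would contradict Theorem \ref{T2}. So $\V$ vanishes near $0$.

Next let $\lambda_j\to\infty$ and $\F_j(\kappa)=\lambda_j^{-1}\V(\lambda_j\kappa)$. Suppose $\F_j(1)\not\to1$. Along a subsequence, either $\F_j(1)\ge c>1$, or $\F_j(1)\le c$ with $0<c<1$. Take $r_0$ strictly between $1$ and $1/c$. Under motion by curvature the radius at time $t$ is $\sqrt{r_0^2-2t}$. Fix a small $t>0$, and a point $x$ with $|x|$ strictly between this radius and $r_0-ct$. At $(x,t)$, the solutions for all the laws $\F_j$ have one strict sign, and the solution for motion by curvature has the other.

For each $j$, apply Theorem \ref{T2} with $\lambda\equiv\lambda_j$. We get $h_j,\tau_j<1/j$ for which the scheme has the first sign at a space-time grid point nearest to $(x,t)$. Along $(h_j,\tau_j)$ we have $\lambda\to\infty$, so this contradicts the convergence proved in Section 3. Hence $\V(\lambda_j)/\lambda_j\to1$.\qed

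\section{Pinning: the super-critical case and sharpness}

For $Z\subset\Z^d$ put $u_Z=\one_Z-\one_{Z^c}$.

\begin{lem}\label{stable}
For every $N>0$ there is a finite set $Z\ni0$, of diameter at most $C_1N^{d+1}$, such that $K*u_Z\ge K(0)/2$ on $Z$.
\end{lem}

\begin{proof}
We have $1-K(0)\le\sum_zK(z)|z|^2=2dN^2$. If $N^2\le1/(6d)$, then $K(0)\ge2/3$ and $Z=\{0\}$ works. Otherwise $K(0)\ge cN^{-d}$. Consider the energy
\[
\mathcal P(Z)=\sum_{x\in Z,\ z\notin Z}K(x-z)\ge0 .
\]
For $x\in Z$ we have $\mathcal P(Z\setminus\{x\})-\mathcal P(Z)=K*u_Z(x)-K(0)$. A lattice cube $Q$ with $m^d$ points satisfies
\[
\mathcal P(Q)\le m^{d-1}\sum_zK(z)\sum_i|z_i|\le\sqrt2\,dNm^{d-1}.
\]
Take the least integer $m>2\sqrt2\,dN/K(0)$. Then $m\le CN^{d+1}$ and $\mathcal P(Q)<m^dK(0)/2$.

Starting from $Z=Q$, remove points with $K*u_Z<K(0)/2$ one at a time, as long as there are any. Each removal lowers $\mathcal P$ by more than $K(0)/2$. So the process stops at a nonempty set, which we translate to contain $0$.
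\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Since $hN^{d+1}=\tau^{(d+1)/2}h^{-d}$, the set $x+hZ$ lies in the given ball. Say $u_0=1$ there. If $u_k=1$ on $x+hZ$, then $Su_k\ge K(0)/2>0$ on $x+hZ$. The claim follows by induction.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{T1}]
Suppose $\lambda$ is bounded along a subsequence. If $d=2$, or if $N$ is bounded along a further subsequence, then the radius in Theorem \ref{T4} is bounded. The centre of a large ball then keeps the value $1$ forever, whereas the ball disappears under motion by mean curvature.

It remains to treat $d\ge3$ and $N\to\infty$. We exhibit a neck that fails to pinch. Write $x=(x',x'')\in\R^2\times\R^{d-2}$ along the grid axes. Let $K_2$ be the planar kernel, and let $Z\subset\Z^2$ be the corresponding set from Lemma \ref{stable}. As $\lambda$ is bounded, $hZ\subset\{|x'|\le R_0-1\}$ for a fixed $R_0>1$. Let
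\[
\Omega_0=\Big\{|x'|^2<R_0^2+\frac{|x''|^2}{2d},\ \ |x|<4R_1\Big\}.
\]
For large $R_1$, the set $\{|x'|\le R_0,\ R_1\le|x''|\le2R_1\}$ is at distance at least $cR_1$ from $\Omega_0^c$. By Lemma \ref{ball}, we can fix $R_1$ so that $u_k=1$ on this set for $k\tau\le3R_0^2$ and small $h$.

We claim that $u_k=1$ on $hZ\times\{|x''|\le2R_1\}$ for these $k$. This holds for $k=0$. If it holds for $k$, then on $hZ\times\{|x''|\le R_1\}$ the product form of $K$ and \eqref{far} give
\[
Su_k\ge\tfrac12K_2(0)-Ce^{-R_1/(2\e)}\ge c\,\e/\lambda-Ce^{-R_1/(2\e)}>0 .
\]
This proves the claim. In particular $\overline u(0,2R_0^2)=1$.

Now let $\Psi=R_0^2-|x'|^2+|x''|^2/(2d)-t$. The trace of $D^2\Psi$ on any hyperplane is at most $-2+(d-2)/d<\Psi_t$. So every bounded smooth nondecreasing function of $\Psi$ is a supersolution for motion by mean curvature. Since $\Psi(\cdot,0)\ge0$ on the compact set $\overline{\Omega_0}$, we can choose one which is at least $-1$, lies above $U_0$ at $t=0$, and is negative where $\Psi\le-1$. Proposition \ref{wellposed}(a) gives $U(0,2R_0^2)<0$. Hence the scheme does not converge to motion by mean curvature.
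\end{proof}

\appendix
\section{Proof of Proposition \ref{wellposed}}

(a) We use the semijet notation of \cite{CIL}. By \eqref{sub} and the linear bound on $\F$, every parabolic superjet $(\alpha,\xi,X)$ of $v$ satisfies $\alpha\le Ce_+(X)$, whatever $\xi$ is. Since $\F(\cdot+)$ is upper semicontinuous, \eqref{sub} therefore extends to limits of superjets. The same holds for $-w$.

Suppose $v>w$ somewhere. Maximize
\[
v(x,t)-w(x',t)-j|x-x'|^4-\frac{\delta}{T-t}
\]
over $x,x'$ in a large closed ball and $0\le t<T$. For small $\delta>0$ and large $j$, the maximum is attained in the interior with $t>0$. The bound $\alpha\le Ce_+(X)$ verifies the hypothesis of the parabolic theorem on sums \cite[Thm.~8.3]{CIL}. That theorem gives $(\alpha,\xi,X)\in\overline{\mathcal P}^{2,+}v(x,t)$ and $(\beta,\xi,Y)\in\overline{\mathcal P}^{2,-}w(x',t)$ with $\alpha>\beta$ and
\begin{equation}\label{sums}
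Xe\cdot e-Ye'\cdot e'\le Q|e-e'|^2\quad\text{for all }e,e',
\end{equation}
where $Q\ge0$, and $Q=0$ if $\xi=0$. We show that $\alpha\le\beta$, a contradiction.

If $\xi=0$, then $X\le0\le Y$, so $\alpha\le0\le\beta$. If $\xi\ne0$ and $\F(\kappa)=\kappa$, we use $X\le Y$. Otherwise $d=2$. Take a unit vector $e\perp\xi$, and put $X_0=Xe\cdot e$ and $Y_0=Ye\cdot e$. By \eqref{sums}, $X_0s^2-Y_0\le Q(s-1)^2$ for all real $s$. So $X_0\le Y_0$. If equality holds, differentiation at $s=1$ gives $X_0=Y_0=0$. Since $\F$ is monotone and continuous at $0$, in both cases
\[
\alpha\le|\xi|\,\F\big((X_0/|\xi|)+\big)\le|\xi|\,\F\big((Y_0/|\xi|)-\big)\le\beta .
\]

(b) Uniqueness follows from (a). For continuous admissible $\F$, the existence theorem of \cite{CGG} gives a continuous viscosity solution in the usual sense, equal to $-1$ outside a compact set on each bounded time interval. It satisfies our definition, with a constant depending only on $d$ and the linear bound for $\F$.

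In general, let $U_j$ be the solutions for the continuous laws $\F_j(\kappa)=j\int_1^{1+1/j}\F(s\kappa)\,ds$. Comparison with translates shows that they are $1$-Lipschitz in $x$. Comparison with $-1$ and with a stationary, radially nonincreasing function shows that they equal $-1$ outside a fixed ball. The uniform bound $\alpha\le Ce_+(X)$ and comparison with paraboloids give equicontinuity in $t$. Finally, $\limsup\F_j(\kappa_j)\le\F(\kappa+)$ whenever $\kappa_j\to\kappa$. Hence any locally uniform limit of the $U_j$ is a solution.\qed

\end{document}
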